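\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\wR}{\widetilde R}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
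\newtheorem{definition}[theorem]{Definition}

\title[Powers of K3 surfaces of genus 14]{Powers of K3 surfaces of genus 14, special cubic fourfolds and the Franchetta property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Laterveer proved O'Grady's generalized Franchetta conjecture for the universal K3 surface of genus 14. We prove it, in every codimension, for the relative square and the relative cube of this family. It follows for all hyper-K\"ahler moduli spaces of sheaves of dimension at most six on K3 surfaces of genus 14. We also prove the Franchetta property for special cubic fourfolds of every discriminant $d\le 44$.
\end{abstract}

\maketitle

\section{Introduction}

Franchetta's conjecture, now a theorem \cite{Harer}, says that the only line bundles on the generic curve of genus $g$ are the powers of the canonical bundle. More generally, a smooth projective family is said to have the \emph{Franchetta property} if a cycle on the total space which is homologically trivial on the fibers is rationally trivial on the fibers.

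\subsection{Franchetta for powers of K3 surfaces}
Let $\mathcal S\to\FF_g$ be the universal primitively polarized K3 surface of genus $g$, and let $\mathcal S^n$ be its $n$-th fiber power.

\begin{conjecture}\label{conj}
The family $\mathcal S^n\to\FF_g$ has the Franchetta property for all $g$ and $n$.
\end{conjecture}

The case $n=1$ is due to O'Grady \cite{OG}. For general $n$, see \cite{FLV1,FLV2} and \cite[Conjecture 4.1]{MSY}. The powers matter because they control the cycles on moduli spaces of sheaves.

For $n=1$ the conjecture is known when $g\le16$ or $g\in\{18,20,21,22\}$. Pavic, Shen and Yin \cite{PSY} treated the genera with a Mukai model. The remaining cases are due to Fu and Laterveer \cite{FL} ($g=14$), Lu \cite{Lu1,Lu2} ($g=11,22$) and Meng \cite{Meng1,Meng2} ($g=15,21$). Lu's criterion \cite{Lu2}, which asks that $\mathcal S$ be rationally connected, only concerns cycles of codimension two. The results for $n\ge2$ in \cite{FLV1,FLV2} use Mukai models, with $g\le 10$ or $g=12$.

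We extend the main theorem of \cite{FL} from the first power to the first three.

\begin{theorem}\label{thm:K3}
Conjecture \ref{conj} is true for $g=14$ and $n\le3$.
\end{theorem}

By \cite[Theorem 4.1]{FLV2}, the Franchetta property for $\mathcal S^n$ implies it for the relative moduli spaces of dimension at most $2n$.

\begin{corollary}
The relative Hilbert schemes $\mathcal S^{[2]}$ and $\mathcal S^{[3]}$ over $\FF_{14}$ have the Franchetta property. So does every relative moduli space of stable sheaves with primitive Mukai vector and fibers of dimension at most $6$, over the locus in $\FF_{14}$ where it is smooth and projective.
\end{corollary}

\subsection{Franchetta for special cubic fourfolds and their powers}
Let $\mathcal C_d$ be Hassett's divisor of special cubic fourfolds of discriminant $d$ \cite{Hassett}. We deduce Theorem \ref{thm:K3} from its analogue for $\mathcal C_{26}$, which is birational to $\FF_{14}$.

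\begin{theorem}\label{thm:26}
The first three fiber powers of the universal cubic fourfold over $\mathcal C_{26}$ have the Franchetta property.
\end{theorem}

A general $X\in\mathcal C_{26}$ contains a 3-nodal septic scroll $R$ \cite{FV}. The argument of \cite{FL} uses that one point outside $R$ imposes a condition on the cubics through $R$. Two or three points can fail to impose independent conditions, and the loci where they fail carry new cycles. We deal with these in three steps.

\noindent\textbf{Step 1.} The ideal of $R$ is 3-regular. This lets us list the dependent pairs and triples.

\noindent\textbf{Step 2.} Dependent pairs lie on trisecant lines of $R$. We find generators for the Chow groups of the universal family of trisecants, and express them as Chern classes.

\noindent\textbf{Step 3.} Dependent triples lie on lines, conics or plane cubics in $X$. Step 2 handles lines and smooth conics. Plane cubics give determinantal classes. Reducible conics are handled by the Beauville--Voisin relation for the small diagonal of a K3 surface.

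Fu and Laterveer also asked whether the universal cubic over $\mathcal C_d$ has the Franchetta property for all $d$ \cite[Question 1.6]{FL}. They proved it for $d=8,14,20,26,38$. By a separate argument we fill the gaps in this list and extend it.

\begin{theorem}\label{thm:44}
The universal cubic fourfold over $\mathcal C_d$ has the Franchetta property for every discriminant $d\le44$.
\end{theorem}

\begin{remark}[Earlier work used here]
In Theorem \ref{thm:44}, the case $d=42$ follows from \cite{Lu2} and \cite{FL}. To our knowledge the cases $d=12,18,24,30,32,36,44$ are new. Their proof uses the results of Bergeron and Li \cite{BL} in the way introduced by Lu \cite{Lu2}.

In the proof of Theorem \ref{thm:26}, stratifying by the number of imposed conditions comes from \cite{PSY,FLV1}, and specializing the scroll inside a fixed cubic comes from \cite{FL}. The use of linear syzygies to describe the fibers of a linear system is classical; see for instance \cite{Vermeire}. The trisecant lines and 5-secant conics of $R$ were studied by Russo and Staglian\`o \cite{RS}, and Step 3 relies on one of their results.
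\end{remark}

\subsection*{Scope and limits}
We do not prove Conjecture \ref{conj} in full, and we obtain no new genus for $n=1$. All our arguments need a linear system of cubics through the general member of $\mathcal C_d$. In genus 14, the fourth power would require control of the 7-secant twisted cubics of $R$, which we do not have.

\medskip
Sections \ref{sec:gen} and \ref{sec:cubic} contain preliminaries. Steps 1, 2 and 3 occupy Sections \ref{sec:scroll}, \ref{sec:square} and \ref{sec:cube}. Section \ref{sec:44} proves Theorem \ref{thm:44}.

\subsection*{Convention} The ground field is $\C$, and Chow groups have rational coefficients. A subscript $i$ on a class denotes pull-back from the $i$-th factor of a product. We write $\len$ for the length of a finite scheme. Numbered references to \cite{FL} follow the arXiv version.

\section{Generically defined cycles and degeneracy loci}\label{sec:gen}

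A class on a fiber of a smooth projective family is \emph{generically defined} if it is the Gysin restriction of a class on the total space. By specialization, the Franchetta property can be tested on very general fibers, and the base may be shrunk.

Our first tool follows from localization and homotopy invariance.

\begin{lemma}\label{lem:bundle}
Let $Y'\subset Y$ be closed, and suppose that $Y\setminus Y'$ is an open subset of a vector bundle over $\Omega$. Then $\CH_*(Y)$ is spanned by the classes supported on $Y'$ together with arbitrary extensions of the classes pulled back from $\Omega$. \qed
\end{lemma}

The second is a form of Porteous' formula.

\begin{lemma}\label{lem:porteous}
Let $\mathcal A$ be a Cohen--Macaulay sheaf of codimension one on a smooth quasi-projective variety. Let $E$ be a vector bundle of rank $e$, and let $\HH$ be the cokernel of a map $E\to\mathcal A$.
\begin{enumerate}[(i)]
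\item Every component of the support of $\HH$ has codimension at most $e+1$.
\item Suppose that the fibers of $\HH$ have dimension at most one. Then its support carries a class $[\HH]$ of codimension $e+1$, in which every component of that codimension has positive multiplicity. The push-forward of $c_1(\HH)^k\cap[\HH]$ is a universal polynomial in the Chern classes of $\mathcal A-E$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a locally free resolution $0\to E_1\to E\oplus E_0\to\mathcal A\to0$. Then $\HH=\coker(E_1\to E_0)$ with $\rk E_1=\rk E_0+e$, which gives (i). In (ii), $\PP(\HH)\subset\PP(E_0)$ is the zero scheme of a section of $E_1^\vee(1)$, and it embeds in the base with image the support of $\HH$. Take for $[\HH]$ the localized top Chern class \cite[Chapter 14]{Fulton}.
\end{proof}

\section{Cubic fourfolds of discriminant 26 and their K3 surfaces}\label{sec:cubic}

Let $X$ be a smooth cubic fourfold with hyperplane class $h$ and Fano variety of lines $F$. Let $F\xleftarrow{p}P\xrightarrow{q}X$ be the universal line. Put $\EE=p_*q^*\OO(1)$, $\lambda=c_1(\EE)$ and $c=c_2(\EE)$. For $z\in\CH^*(F)$ set
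\[
T_n(z)=(\mathrm{pr}_{X^n})_*\bigl(z\cdot P_1\cdots P_n\bigr)\in\CH^*(X^n),
\]
where the product is taken on $F\times X^n$.

\subsection{Known results}

\begin{theorem}[{Fu--Laterveer--Vial \cite{FLV2}}]\label{thm:FLV}
Over the space of all smooth cubic fourfolds, $X^n$ has the Franchetta property for $n\le4$. Moreover, generically defined correspondences make the motive of $F$ a direct summand of a sum of Tate twists of the motives of $X$ and $X^2$.
\end{theorem}

The monodromy on $H^4(X)_{\rm prim}$ is Zariski dense in the orthogonal group \cite{Beauville}. Invariant theory and Theorem \ref{thm:FLV} therefore give:
\begin{itemize}
\item[$(\dagger)$] For $n\le4$, a class on $X^n$ which is generically defined over the space of all cubics is a linear combination of products of classes $h_i^a$ and $\Delta_{ij}$, each index occurring once in each product.
\end{itemize}

\begin{theorem}\label{thm:known}
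Let $X\in\mathcal C_{26}$ be general and let $(S,H_S)$ be the associated K3 surface.
\begin{enumerate}[(i)]
\item \textup{\cite{FV}} We have $F\simeq S^{[2]}$ with $\lambda=2H_S-7\delta$, where $2\delta$ is the class of the exceptional divisor. The fiber of this divisor over a general $x\in S$ is the curve of rulings of a $3$-nodal septic scroll $R_x\subset X$. The map $(S,x)\mapsto(X,R_x)$ is birational onto the moduli space of such pairs.
\item \textup{\cite[Section 6]{FL}} If $x$ lies on a constant cycle curve, then the rulings of $R_x$ have class in $\QQ h^3$. Such points are Zariski dense in $S$.
\item \textup{\cite{Buelles}, \cite[Corollary 3.9, Remark 3.10]{FL}} Generically defined correspondences identify the transcendental motives of $X$ and $S$, up to a Tate twist.
\end{enumerate}
\end{theorem}

\subsection{The transcendental projector}
Let $X\in\mathcal C_{26}$ be very general and let $R=R_x$. We have $h\cdot R=\frac73h^3$. Put $v=R-\frac73h^2$ and
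\[
\pi=\Delta_X-\frac13\sum_{a=0}^4h^a\times h^{4-a}-\frac{v\times v}{\deg v^2}.
\]
This projector cuts out the transcendental motive. It kills $h^3$. It also kills $\CH^i(X)$ for $i\ne3$, since these groups are spanned by $R$ and the powers of $h$.

Let $\iota\colon X\to\PP^5$ be the inclusion. For any class $z$ on a product $Y\times X$, the class $3h\cdot z=\iota^*\iota_*z$ is a sum of classes $y\times h^a$. Hence $\mathrm{id}\times\pi$ kills every class divisible by $h$.

Put $D=p_*q^*R\in\CH^1(F)$ and $\gamma=(\mathrm{id}\times\pi)_*P\in\CH^3(F\times X)$. Since $X$ is very general, $\lambda$ and $D$ form a basis of $\CH^1(F)$, and every Hodge class on $F$ is a polynomial in $\lambda,c,D$.

\begin{lemma}\label{lem:theta}
If $z\in\CH^*(F)$ is a polynomial in $\lambda,c,D$, then $\pi^{\otimes2}T_2(z)\in\QQ\pi$ and $\pi^{\otimes3}T_3(z)=0$.
\end{lemma}

\begin{proof}
Suppose first that $z=z_0+z_1D$, where $z_0,z_1$ are polynomials in $\lambda$ and $c$. Then $T_n(z_1D)$ is the push-forward of $T_{n+1}(z_1)\cdot R_{n+1}$. By $(\dagger)$, for $n\le3$ the class $T_n(z)$ is a combination of products of $h_i^a$, $R_i$ and $\Delta_{ij}$ in which each index occurs once. The assertion follows in this case.

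By Voisin \cite{Voisin}, the subring of $\CH^*(F)$ generated by divisors and Chern classes injects into cohomology. This subring contains $c$. So polynomials of codimension $3$ lie in $\lambda^2\CH^1(F)$, and those of codimension $4$ lie in $\QQ\lambda^4$. Only $z=D^2$ remains.

Neither $\delta$ nor $H_S$ is proportional to $\lambda$, so we may treat $z=\delta H_S$ instead. This class is a combination of rational surfaces, namely the preimages in the exceptional divisor of rational curves in $S$. Let $W$ be a resolution of one of them. Since $\CH^*(W\times X)=\CH^*(W)\otimes\CH^*(X)$, we have $\gamma|_{W\times X}=W\times a$ with $a\in\CH^3(X)$. The push-forward of $W\times a\times\dots\times a$ to $X^n$ is zero.
\end{proof}

\section{The septic scroll}\label{sec:scroll}

\subsection{Equations}
Let $\wR=\PP(\OO(3)\oplus\OO(4))\subset\PP^8$, with hyperplane class $H$ and ruling class $f$. Let $t=(t_0:t_1)$ be the coordinate on the base $\PP^1$. Choose six general points $p_j',p_j''\in\wR$ ($j=1,2,3$) and a general point $a_j$ on each line $\langle p_j',p_j''\rangle$.

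By \cite[Section 3]{FV}, projection from $\langle a_1,a_2,a_3\rangle$ is an immersion $\nu\colon\wR\to\PP^5$. Its image is the general 3-nodal septic scroll $R$. The only singularities of $R$ are the nodes $p_j=\nu(p_j')=\nu(p_j'')$. The two tangent planes at $p_j$ span a hyperplane $\mathbb T_j$.

There is a unique section $s\in H^0(H-f)$, up to scale, vanishing at the six points. Its zero locus $A$ is a smooth section of $\wR\to\PP^1$. Choose coordinates on $\PP^5$ as follows. The forms $x_0=t_0s$, $x_1=t_1s$ and $x_2$ vanish at all three nodes, and $y_j$ vanishes at the two nodes other than $p_j$.

Let $Q_j(t)$ be the binary quadric vanishing on the rulings $f_j',f_j''$ through $p_j',p_j''$. The three quadrics are linearly independent. The sections of $H+2f$ vanishing at the six points form a space of dimension $7$, spanned by the products of $x_2$ with quadrics in $t$ and of $s$ with cubics in $t$. Hence
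\begin{equation}\label{eq:scroll}
Q_j(t)\,y_j=\alpha_j(t)\,x_2+\beta_j(t)\,s,\qquad \deg\alpha_j=2,\quad\deg\beta_j=3 .
\end{equation}

Conversely, for general $\tau=(Q_j,\alpha_j,\beta_j)_j\in\C^{30}$, the equations \eqref{eq:scroll} define a rank two quotient $\mathcal G$ of $\OO(1)\oplus\OO^4$ on $\PP^1$. The map $\PP(\mathcal G)\to\PP^5$ sends two points, lying over the roots of $Q_j$, to the coordinate point $p_j$. So a dense open subset $T\subset\C^{30}$ parameterizes general 3-nodal septic scrolls and dominates their moduli space. We shrink $T$ whenever convenient.

Put $\Pi=\{x_0=x_1=0\}\simeq\PP^3$, so that $\nu^{-1}(\Pi)=A$. Outside $\Pi$, the scheme $R$ is defined by the three cubics
\[
u_j=Q_j(x_0,x_1)\,y_j-\alpha_j(x_0,x_1)\,x_2-\beta_j(x_0,x_1).
\]

The kernel $\mathcal N$ of $H^0(\OO_{\PP^5}(1))\otimes\OO_{\PP^1}\to\mathcal G$ is an extension of $\OO(-2)^3$ by $\OO(-1)$. It is therefore $\OO(-1)\oplus\OO(-2)^3$, the first summand being generated by $t_1x_0-t_0x_1$. The space
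\[
K=H^0(\mathcal N(2))
\]
has dimension $5$. We view $w\in K$ as a quadric in $t$ whose three coefficients are linear forms on $\PP^5$. Let $\Lambda_w$ be their common zero set.

\begin{lemma}\label{lem:generic}
\begin{enumerate}[(i)]
\item We have $\nu^{-1}(\mathbb T_j)=f_j'+f_j''+G_j$, where $G_j$ is a smooth section of degree $5$ through $p_j'$ and $p_j''$.
\item For $w\ne0$, the space $\Lambda_w$ is either a plane or one of finitely many $3$-spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The divisor $\nu^{-1}(\mathbb T_j)$ is singular at $p_j'$ and $p_j''$, so it contains $f_j'+f_j''$. Consider the members of $|H|$ which are singular at these two points and contain three rulings, counted with multiplicity. They form a one-dimensional family depending only on $p_j',p_j''$. None of these hyperplanes contains both general points $a_k$, $k\ne j$. Thus $G_j$ contains no ruling.

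(ii) Suppose that the coefficients of $w$ are dependent. As $R$ is non-degenerate, $w=q_1(t)m_1+q_2(t)m_2$ with $q_1,q_2$ independent and $m_1,m_2$ independent. If $q_1$ and $q_2$ have a common factor, then $\Lambda_w=\Pi$.

Otherwise $(m_1,m_2)=s'\cdot(q_2,-q_1)$ on $\wR$, where $s'$ lies in the $5$-dimensional space $H^0(H-2f)$. Since $m_1,m_2$ descend to $R$, for each $j$ either $s'$ vanishes at both $p_j',p_j''$, or $Q_j\in\langle q_1,q_2\rangle$. The first alternative cannot hold for all three indices, and neither can the second.

If the pencil $\langle q_1,q_2\rangle$ contains exactly one $Q_j$, then $s'$ vanishes at four general points and is determined up to scale. Descent at $p_j$ then determines the pencil. If the pencil contains two of the $Q_j$, it is determined. Then $s'$ satisfies two vanishing conditions and two gluing conditions. These are independent for general $a_k$, as one sees by specializing $a_k$ to $p_k'$.
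\end{proof}

\subsection{Regularity}

\begin{lemma}\label{lem:reg}
The sheaf $\II_R$ is $3$-regular. In particular, it is generated by the $13$-dimensional space $L=H^0(\II_R(3))$.
\end{lemma}

\begin{proof}
From $0\to\OO_R\to\nu_*\OO_{\wR}\to\bigoplus_j\OO_{p_j}\to0$ we get $H^2(\OO_R)=H^1(\OO_R(1))=0$, $h^0(\OO_R(2))=21$ and $h^0(\OO_R(3))=43$. It remains to show that no quadric contains $R$.

The curve $\nu(A)$ spans $\Pi$, and has degree $6$ and arithmetic genus $3$. If it lay on a quadric surface, that surface would be smooth and the curve would have type $(2,4)$. The three pairs $\{p_j',p_j''\}$ would then be fibers of one map $A\to\PP^1$ of degree two. This contradicts the independence of the $Q_j$.

So a quadric through $R$ has the form $x_0m_0+x_1m_1$. On $\wR$ we get $(m_0,m_1)=s'\cdot(t_1,-t_0)$ with $s'\in H^0(H-f)$. As $t(p_j')\ne t(p_j'')$, the section $s'$ vanishes at the six points. Hence $s'\in\C s$, and the quadric is zero.
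\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\Lambda$ be a line or a plane. Assume that $R\cap\Lambda$ is finite, or that $\Lambda$ is a plane and the one-dimensional part of $R\cap\Lambda$ is a reduced line. Then every cubic on $\Lambda$ vanishing on $R\cap\Lambda$ is the restriction of an element of $L$. If $R\cap\Lambda$ is finite, it imposes independent conditions on quadrics.
\end{lemma}

\begin{proof}
Tensor $\II_R$ with the Koszul resolution of $\OO_\Lambda$. By Lemma \ref{lem:reg}, the map $L\to\mathbb H^0(\II_R\otimes^{\mathbf L}\OO_\Lambda(3))$ is surjective, and $\mathbb H^1(\II_R\otimes^{\mathbf L}\OO_\Lambda(2))=0$. Thus the image of $L$ in $H^0(\OO_\Lambda(3))$ is the kernel of the map to $\mathbb H^0(\OO_R\otimes^{\mathbf L}\OO_\Lambda(3))$, and the corresponding map in degree $2$ is surjective. With $\mathcal T=\Tor_1(\OO_R,\OO_\Lambda)$, there is an exact sequence
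\[
0\to H^1(\mathcal T(k))\to\mathbb H^0(\OO_R\otimes^{\mathbf L}\OO_\Lambda(k))\to H^0(\OO_{R\cap\Lambda}(k))\to0 .
\]
This settles the finite case.

In the other case the line is a ruling $f$, and we need $H^1(\mathcal T(3))=0$. The equations of $\Lambda$ give a map $\OO(-H)^3\to\OO(-f)$ on $\wR$ with cokernel of finite length. Its kernel $\mathcal J$ is a rank two bundle. The restriction $\mathcal J|_f$ has degree $-3$ and is a subsheaf of $\OO_f(-1)^3$, so $\mathcal J|_f=\OO(-1)\oplus\OO(-2)$.

The Koszul syzygies have finite colength in $\mathcal J(-f)$. Hence $\Tor_1(\nu_*\OO_{\wR},\OO_\Lambda)$ maps onto $\mathcal J|_f$ with kernel of finite length. The map $\mathcal T\to\Tor_1(\nu_*\OO_{\wR},\OO_\Lambda)$ has kernel of finite length, and its cokernel is killed by the ideal of the nodes. As $f$ contains at most one node, the image of $\mathcal T$ in $\mathcal J|_f$ contains $\OO(-2)\oplus\OO(-3)$. This gives the vanishing.
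\end{proof}

\subsection{The family of pairs}
Let $B$ be the space of pairs $b=(\tau,\varphi)$, with $\tau\in T$ and $\varphi\in L_\tau$, such that $X_b=\{\varphi=0\}$ is smooth and contains no plane. It is open in a vector bundle of rank $13$ over $T$. So $\dim B=43$ and $\CH^*(B)=\QQ$. Let $\XX\to B$ be the universal cubic and $\FF\to B$ its relative Fano variety.

For a subscheme $Z\subset\PP^5$, let $\rk Z$ be the rank of $L\to H^0(\OO_Z(3))$. Over a family of pairs $(\tau,Z)$ of constant rank $r$, the cubics in $L_\tau$ containing $Z$ form a vector bundle of rank $13-r$. We call a finite set $Z$ \emph{dependent} if $\rk Z<|Z|$.

\begin{lemma}\label{lem:lines}
Let $X=X_b$.
\begin{enumerate}[(i)]
\item A line $\ell$ which is not a ruling has $\rk\ell=4-\len(R\cap\ell)\ge1$. Two points of $X\setminus R$ are dependent exactly when they span a line of rank one, and that line then lies in $X$.
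\item If $\ell\subset X$ has rank one and $z\in X\setminus(R\cup\ell)$, then $\rk(\ell\cup z)=2$.
\item If a reducible conic $\ell\cup\ell'\subset X$ has rank at most $2$, then one of its lines has rank at most $1$.
\item If $\Lambda$ is a line or plane with $R\cap\Lambda$ finite, then $\nu^{-1}(\Lambda)\to\PP^1$ is a closed embedding.
\item Let $\Gamma\subset X$ be a curve with $R\cap\Gamma$ finite, smooth at each node that it contains. Then $\len\nu^{-1}(\Gamma)=\len(R\cap\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:restrict}. If (ii) failed, a general point of $\ell$ would form a dependent pair with $z$. If (iii) failed, it would form a dependent pair with some point of $\ell'\setminus R$. In both cases (i) gives infinitely many coplanar lines in $X$, which is impossible. Part (iv) holds because a ruling meets $\Lambda$ in at most one reduced point. For (v), the two branches of $R$ at a node are transversal in $X$, so the ideal of $R$ in $X$ is locally the product of their ideals.
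\end{proof}

\section{Franchetta for squares over $\mathcal C_{26}$}\label{sec:square}

\subsection{Negligible classes}
Call $b\in B$ \emph{good} if $X_b$ is very general in $\mathcal C_{26}$ and the rulings of $R$ have class in $\QQ h^3$. Fix any dense open subset of $B$. By Theorem \ref{thm:known}, a very general $X\in\mathcal C_{26}$ is isomorphic to $X_b$ for some good $b$ in that subset.

The group $\mathfrak S_3$ acts on all our families by renumbering the nodes. Classes coming from $\mathcal C_{26}$ are invariant.

\begin{definition}
A class on the fiber power $\XX^n$ is \emph{negligible} if its $\mathfrak S_3$-average $z$ has the following property. At every good point $b$ of some dense open subset of $B$, the class $\pi^{\otimes n}z_b$ is zero (for $n=1,3$) or a multiple of $\pi$ (for $n=2$).
\end{definition}

We will show that all classes are negligible for $n\le3$. We start with the argument of \cite{FL}.

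\begin{lemma}\label{lem:easy}
The following classes on $\XX^n$ are negligible: those divisible by some $h_i$, those pulled back from $\XX^{n-1}$, and those supported where one of the $n$ points lies on $R$. Every class on $\XX$ is negligible.
\end{lemma}

\begin{proof}
The first two kinds are killed by $\pi$ in one factor. For the third kind, use $\CH^*(\wR\times Y)=\CH^*(\wR)\otimes\CH^*(Y)$. At a good point, $\nu_*\CH^*(\wR)$ is spanned by $R,h^3,h^4$, and these are killed by $\pi$.

Finally, the complement of the universal scroll in $\XX$ is open in a vector bundle over an open subset of $T\times\PP^5$. Apply Lemma \ref{lem:bundle}.
\end{proof}

\subsection{The family of trisecants}
Let $\FF^\circ\subset\FF$ be the complement of the rulings, and consider the finite map
\[
\mu\colon\mathcal M=\{(b,\ell,r):r\in\wR,\ \nu(r)\in\ell\}\longrightarrow\FF^\circ .
\]
It is not dominant, since a general line in $X$ is a free curve and misses $R$. The scheme $\mathcal M$ is locally defined by four equations in a smooth variety of dimension $\dim\FF+3$. So it is a local complete intersection of dimension $\dim\FF-1$. For $M\in\mathbb ZH+\mathbb Zf$, the sheaf $\mathcal A(M)=\mu_*\OO(M)$ is therefore Cohen--Macaulay of codimension one.

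The class of $\mathcal A(M)$ in K-theory is the restriction of $\mathbf Rp_*\mathbf Lq^*\nu_*\OO(M)$. At a good point, $\operatorname{ch}(\nu_*\OO(M))$ is a combination of $R,h^3,h^4$. Grothendieck--Riemann--Roch then gives:
\begin{itemize}
\item[$(\ddagger)$] The Chern classes of $\mathcal A(M)$ extend to invariant classes on $\FF$ whose restrictions to good fibers are polynomials in $\lambda,c,D$.
\end{itemize}

Let $\Sigma\subset\FF^\circ$ be the reduced locus of lines of rank one. By Lemma \ref{lem:lines}, it is the locus where $\nu^{-1}(\ell)$ has its maximal length $3$. It is also the support of
\[
\HH=\coker\bigl(H^0(\PP^1,\OO(1))\otimes\OO\to\mathcal A(f)\bigr),
\]
whose fibers have dimension at most one. We divide $\Sigma$ into the following pieces:
\begin{itemize}
\item $\Sigma^\circ$, where $\ell\cap\Pi=\emptyset$;
\item $\Sigma_0$, where $\ell\subset\Pi$ and $\ell$ contains no node;
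\item $\Sigma_j$ for $j=1,2,3$, where $p_j\in\ell$.
\end{itemize}

\begin{proposition}\label{prop:sigma}
These pieces cover $\Sigma$. Whenever they are non-empty, $\Sigma$ is irreducible of dimension $44$, and $\Sigma_0,\dots,\Sigma_3$ are irreducible of dimension $43$. The Chow groups of $\Sigma^\circ$ are spanned by the powers of $c_1(\HH)$. Every line in $\Sigma_j$ is a generator of the cone over $\nu(G_j)$ with vertex $p_j$.
\end{proposition}

\begin{proof}
Suppose that $\ell$ meets $\Pi$ in a single point which is not a node. The hyperplane $\langle\Pi,\ell\rangle$ cuts $\wR$ in $A$ and one ruling. Each of these meets $\nu^{-1}(\ell)$ in length at most one, so $\len\nu^{-1}(\ell)\le2$. Hence the pieces cover $\Sigma$.

\emph{The piece $\Sigma^\circ$.} A line disjoint from $\Pi$ is a graph over the coordinates $(x_0,x_1)$, and such lines form an affine space $\mathbb A^8$. It has rank one exactly when the three binary cubics $u_j|_\ell$ span a one-dimensional space. On $\C^{30}\times\mathbb A^8$ we may use the coefficients of the $u_j|_\ell$ as coordinates in place of those of the $\beta_j$. So $\Sigma^\circ$ is open in a vector bundle of rank $12$ over an open subset of
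\[
\mathbb A^{26}\times\{3\times4\text{ matrices of rank one}\}.
\]
The last factor is the complement of the zero section in $\OO(-1)^3$ over $\PP^3=\operatorname{Sym}^3\PP^1$. The resulting map $\Sigma^\circ\to\PP^3$ sends $\ell$ to $\nu^{-1}(\ell)\subset\PP^1$. The sheaf $\HH$ is the pull-back of $H^1(\PP^1,\OO(-2))\otimes\OO_{\PP^3}(-1)$. This proves the claim about Chow groups, and shows that $\Sigma^\circ$ is irreducible of dimension $44$.

\emph{The piece $\Sigma_0$.} Here $\nu^{-1}(\ell)$ is a divisor $\xi$ of degree $3$ on $A\simeq\PP^1$ avoiding the roots of the $Q_j$. On $A$ we have $y_j/x_2=\alpha_j/Q_j$. So $\nu(\xi)$ spans a line exactly when the three functions $\alpha_j/Q_j$ span a one-dimensional subspace of $H^0(\OO_\xi)/\C$. For fixed $Q_j$ and $\xi$, the map $\alpha_j\mapsto(\alpha_j/Q_j)|_\xi$ is a linear isomorphism. The condition thus says that an unconstrained $3\times2$ matrix has rank one. The pairs $(\tau,\ell)$ form an irreducible variety of dimension $30+3-2=31$, and $\dim\Sigma_0=31+12$.

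\emph{The pieces $\Sigma_j$.} Here $\ell\subset\mathbb T_j$, since $\mathbb T_j$ is the tangent hyperplane of $X$ at $p_j$. If $\ell$ meets $R$ in another point, that point lies on $\nu(G_j)$.

Otherwise $\ell$ is tangent to a branch, say the one through $p_j'$. The equation of $\mathbb T_j$ vanishes to order two on $X$ at $p_j$. Its quadratic part vanishes on the direction of $\ell$, and restricts on the branch to the tangent cone of $f_j'+G_j$. So $\ell$ is the tangent line of $G_j$ at $p_j'$.

Conversely, every generator of the cone has rank at most one, because the cubics in $L$ vanish on $\langle p_j,r\rangle$ doubly at $p_j$ and once at $r$. So the pairs $(\tau,\ell)$ again form an irreducible variety of dimension $31$.

By Lemma \ref{lem:porteous}, every component of $\Sigma$ has dimension at least $44$. Hence $\Sigma^\circ$ is dense.
\end{proof}

\begin{proposition}\label{prop:trisec}
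For every cycle $z$ on the closure of $\Sigma$ in $\FF$, the class $T_2(z)$ is negligible.
\end{proposition}

\begin{proof}
Let $J$ be the space of cycles $z$ on $\FF$ for which $T_2(z)$ is negligible. It contains the cycles of dimension less than $43$, and by Lemma \ref{lem:easy} it contains the cycles supported on the rulings. So we may work on $\FF^\circ$. By Proposition \ref{prop:sigma} and averaging, it suffices to show that $J$ contains
\[
[\Sigma],\qquad c_1(\HH)\cap[\Sigma],\qquad[\Sigma_1]+[\Sigma_2]+[\Sigma_3],\qquad[\overline\Sigma_0].
\]
The first two lie in $J$ by Lemma \ref{lem:porteous}, $(\ddagger)$ and Lemma \ref{lem:theta}. So does $\lambda\cap[\Sigma]$.

Next consider $\HH'=\coker(\EE\to\mathcal A(H))$. Its fibers have dimension at most one. Its support is the union of $\Sigma$ and the locus of lines through a node. On the locus of lines through $p_j$, the functional
\[
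\sigma\longmapsto(\sigma/y_j)(p_j')-(\sigma/y_j)(p_j'')
\]
trivializes $\HH'$ up to sign. Hence $c_1(\HH')\cap[\HH']$ is a positive multiple of $c_1(\HH')\cap[\Sigma]$. As before, this class lies in $J$.

Over $\Sigma$ the map $\mu$ is flat of degree $3$. The function $e(M)=c_1(\mathcal A(M)|_\Sigma)$ is affine in $M$, since $e(M)-e(0)$ is the class of the norm of $\OO(M)$. We have
\[
e(f)=c_1(\HH),\qquad e(2f)=0,\qquad e(H)=\lambda+c_1(\HH').
\]
The middle equality holds because $H^0(\PP^1,\OO(2))$ trivializes $\mathcal A(2f)|_\Sigma$. It follows that $e(0)=2c_1(\HH)$ and $e(2H)=2\lambda+2c_1(\HH')-2c_1(\HH)$.

The determinant of $\operatorname{Sym}^2\EE\to\mathcal A(2H)|_\Sigma$ vanishes exactly where $\nu^{-1}(\ell)\to\ell$ is not an embedding, that is, on $\Sigma_1\cup\Sigma_2\cup\Sigma_3$. By symmetry, for some $m>0$,
\[
m\bigl([\Sigma_1]+[\Sigma_2]+[\Sigma_3]\bigr)=\bigl(2c_1(\HH')-2c_1(\HH)-\lambda\bigr)\cap[\Sigma]\in J.
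\]
Finally, the section $x_0\wedge x_1$ of $\det\EE$ vanishes on $\Sigma$ exactly along $\Sigma\setminus\Sigma^\circ$. Since $\lambda\cap[\Sigma]\in J$, we get $[\overline\Sigma_0]\in J$.
\end{proof}

\subsection{The square}

\begin{proposition}\label{prop:square}
Every class on $\XX^2$ is negligible.
\end{proposition}

\begin{proof}
The locus of independent pairs is open in a vector bundle over an open subset of $T\times(\PP^5)^2$. So by Lemmas \ref{lem:bundle}, \ref{lem:lines} and \ref{lem:easy}, we need only treat classes supported on the diagonal and classes supported on pairs of points of a line in $\overline\Sigma$.

An invariant class on the diagonal restricts at a good point to the push-forward of a combination of $R$ and powers of $h$, by Lemma \ref{lem:easy}. Applying $\pi^{\otimes2}$ gives a multiple of $\pi$.

The second locus is the image of a $\PP^1\times\PP^1$-bundle over $\overline\Sigma$. Its classes are sums of classes $h_1^ah_2^{a'}T_2(z)$ with $z\in\CH_*(\overline\Sigma)$. These are negligible by Lemma \ref{lem:easy} and Proposition \ref{prop:trisec}.
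\end{proof}

\begin{corollary}\label{cor:square}
Let $z$ be an invariant class on $\XX^2$ or on $\FF$. Let $b$ be a good point in a suitable dense open subset of $B$. In the first case, $z_b$ is a combination of $\Delta_X$ and of exterior products of the classes $h^a$ and $R$. In the second case, $z_b$ is a polynomial in $\lambda,c,D$.

In particular, $T_3(z)$ is negligible for every $z\in\CH^*(\FF)$.
\end{corollary}

\begin{proof}
For $\XX^2$, decompose $z_b$ using $\pi$ and $\Delta_X-\pi$ in each factor. Then apply Proposition \ref{prop:square} and Lemma \ref{lem:easy}. Note that the span of the classes listed injects into cohomology.

For $\FF$, subtract a polynomial in $\lambda,c,D$ to make $z_b$ homologically trivial. The correspondences of Theorem \ref{thm:FLV} send the difference to invariant, fiberwise homologically trivial classes on $\XX$ and $\XX^2$. These vanish at $b$, so the difference does too. The last assertion follows from Lemma \ref{lem:theta}.
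\end{proof}

\section{Franchetta for cubes over $\mathcal C_{26}$ and $\FF_{14}$}\label{sec:cube}

\subsection{Dependent triples}

\begin{lemma}\label{lem:triples}
Let $Z\subset X\setminus R$ be a dependent set of three points, no two of which are dependent. Then one of the following holds.
\begin{enumerate}[(a)]
\item $Z$ lies on a line contained in $X$.
\item $Z$ lies on a conic $\Gamma\subset X$ with $\rk\Gamma\le2$.
\item $Z$ spans a plane $\Lambda$, the scheme $R\cap\Lambda$ has length $6$, and $(R\cap\Lambda)\cup Z$ is a complete intersection of two cubics in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ spans a line, that line has rank $2$ by Lemma \ref{lem:restrict}, so it lies in $X$. Assume from now on that $Z$ spans a plane $\Lambda$.

Suppose that $R\cap\Lambda$ contains a curve. The curve is a reduced line $f$, since otherwise $(X\cap\Lambda)\setminus R$ would lie on a line. Write $X\cap\Lambda=f+\Gamma$, so that $Z\subset\Gamma$. By Lemma \ref{lem:restrict}, $L|_\Lambda=f\cdot H^0(\II_\zeta(2))$ for a finite scheme $\zeta\subset R$. If $\len\zeta\ge3$, this space has dimension at most $3$, and (b) holds. If $\len\zeta\le2$, then $\zeta\cup Z$ has length at most $5$ and fails to impose independent conditions on conics. So it has a collinear subscheme of length $4$. This forces $Z$ to be collinear or to contain a dependent pair, which is excluded.

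Suppose now that $\zeta=R\cap\Lambda$ is finite, of length $k$. By Lemma \ref{lem:restrict} we have $k\le6$, and the space $L'$ of plane cubics through $\zeta\cup Z$ has dimension $8-k$. In particular $\zeta\cup Z$ fails to impose independent conditions on cubics.

If $L'$ has no fixed curve, then $\zeta\cup Z$ lies in a complete intersection of two cubics. By Cayley--Bacharach, proper subschemes of such an intersection impose independent conditions on cubics. So (c) holds.

Suppose that the fixed curve is a line. By our hypotheses it meets $\zeta\cup Z$ in length at most $4$. The residual scheme has length at least $k-1$. It lies in a complete intersection of two conics, so it imposes independent conditions on conics. This gives $\dim L'\le7-k$, a contradiction.

Suppose that the fixed curve is a conic $\Gamma$. Then $\Gamma\subset X$ and $\rk\Gamma\le2$. If a point $z\in Z$ were not on $\Gamma$, then $k=6$ and the moving part of $L'$ would be the pencil of lines through $z$. This would force $\zeta\subset\Gamma$, contradicting the last assertion of Lemma \ref{lem:restrict}. So (b) holds.
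\end{proof}

\subsection{Five-secant conics}
Let $\KK\to B$ be the relative Hilbert scheme of conics. The residual line defines a $\PP^3$-bundle $\rho\colon\KK\to\FF$. Let $\WW\subset\KK$ be the closed locus of conics of rank at most $2$.

Let $\KK^\circ$ be the open set of conics $\Gamma$ which are not singular at a node of $R$ and whose plane $\Lambda$ contains no ruling. The only curves of degree at most $2$ on $R$ are unions of rulings, so $\zeta=R\cap\Lambda$ is finite for such a conic. Let $\zeta'$ be the scheme residual to $\Gamma$ in $\zeta$. By Lemma \ref{lem:restrict},
\[
\rk\Gamma=10-\len\zeta-h^0(\Lambda,\II_{\zeta'}(1)),\qquad\len\zeta\le6 .
\]
Hence $\rk\Gamma\le2$ if and only if $\len(R\cap\Gamma)\ge5$, and $\rk\Gamma=2$ when this length is $5$.

\begin{theorem}[{Russo--Staglian\`o \cite[Table 1, item (ii)]{RS}}]\label{thm:RS}
Let $R$ be a general $3$-nodal septic scroll. A unique smooth $5$-secant conic to $R$ passes through a general point of $\PP^5$. These conics form an irreducible family of dimension $4$. The members of this family lying in a general cubic through $R$ are parameterized by an irreducible surface birational to a K3 surface.
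\end{theorem}

A general conic of this family does not lie in a plane containing a ruling. Indeed, such a plane would meet $R$ in a residual scheme of length at least $3$. If these planes covered $\PP^5$, the projection of $R$ from a general ruling would have degree at least $3$ onto its image. But that projection is birational, since its image spans $\PP^3$ and $(H-f)^2=5$ is prime.

The closure of the family therefore defines an irreducible subvariety $\UU\subset\WW$ meeting $\KK^\circ$. Its general member is a smooth conic of rank $2$, and its general fiber $\UU_b$ is birational to a K3 surface.

\begin{lemma}\label{lem:reducible}
Let $b$ be general. Let $\Gamma=\ell\cup\ell'\subset X_b$ be a conic with $\rk\ell=1$ and $\rk\ell'=\rk\Gamma=2$, whose plane contains no ruling. Then $\Gamma\in\UU_b$.
\end{lemma}

\begin{proof}
Let $\PP^3_j$ be the space of lines in $\mathbb T_j$ through $p_j$. The two branches of $R$ give skew lines $l',l''\subset\PP^3_j$. Projection from $p_j$ maps $G_j$ to $\PP^3_j$ by a linear system of degree $3$. The image is not a line, since $R$ is cut out by cubics and so contains no plane quintic. Thus $G_j$ maps birationally onto a cubic curve $\overline G_j$.

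\emph{Claim 1: $\Gamma\in\KK^\circ$.}
Suppose that $\ell\cap\ell'=p_j$. Then $\ell\in\overline G_j$ by Proposition \ref{prop:sigma}. Since $X_b$ is general among the cubics through $R$, we may assume that $\ell$ avoids any given finite subset of $\overline G_j$.

Restrict the elements of $L$ to $\mathbb T_j$ and take their quadratic parts at $p_j$. The resulting space of quadrics on $\PP^3_j$ is spanned by the quadrics through $l'\cup l''$ and one further quadric $\theta$. By Lemma \ref{lem:generic}(i), $\theta$ contains neither $l'$ nor $l''$. Evaluation at $\ell$ and $\ell'$ gives functionals $\epsilon,\epsilon'\in L^\vee$.

The functional $\epsilon$ spans the conditions imposed by $\ell$. It lies in the pencil of conditions imposed by $\ell'$, because $\rk\Gamma=2$. That pencil consists of $\epsilon'$ and the evaluations at the points of $\ell'\setminus p_j$. By Lemma \ref{lem:lines}(ii), $\epsilon$ is proportional to $\epsilon'$.

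It follows that $\ell'$ lies on the transversal to $l'$ and $l''$ through the point $\ell\in\PP^3_j$. Our quadrics define a non-constant map on this transversal, unless it is one of the at most four lines joining zeros of $\theta$ on $l'$ and $l''$. We may assume that $\ell$ is on none of those. So each $\ell$ allows only finitely many $\ell'$, and for fixed $R$ these conics form a family of dimension at most one. Each imposes two conditions on $L$, so the general $X_b$ contains none of them.

\emph{Claim 2: every component of $\WW\cap\KK^\circ$ has dimension at least $\dim B+2$.}
Define $\mathcal A(3f)$ on $\KK^\circ$ as in Section \ref{sec:square}, with conics in place of lines. The universal conic is Cohen--Macaulay and a general conic in $X_b$ misses $R$. So this sheaf is again Cohen--Macaulay of codimension one. By Lemma \ref{lem:lines}(iv) and (v), $\WW\cap\KK^\circ$ is the support of the cokernel of $H^0(\PP^1,\OO(3))\otimes\OO\to\mathcal A(3f)$. By Lemma \ref{lem:porteous}, its components have codimension at most $5$ in $\KK^\circ$, which has dimension $\dim B+7$.

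\emph{Claim 3: $\UU\cap\KK^\circ$ is the only component of $\WW\cap\KK^\circ$ which dominates $B$ and whose general member has rank $2$.}
For fixed general $R$, such a component comes from a family of conics in $\PP^5$ of dimension at least $4$, by Claim 2. We show that there is only one such family.

Let $\Lambda$ be the plane of a member. Its equations define a map $\OO^3\to\mathcal G$ on $\PP^1$ whose cokernel has length $k=\len\nu^{-1}(\Lambda)\ge5$. The kernel is $\OO(k-7)\subset\mathcal N$. Hence $\Lambda\subset\Lambda_w$ for some $w\in\PP(K)$, and $\Lambda\subset\Pi$ if $k\ge6$.

Call $\Lambda$ \emph{exceptional} if $p_j\in\Lambda\subset\mathbb T_j$ for some $j$. Such a plane corresponds to a line in $\PP^3_j$. If this line misses the curve $l'\cup l''\cup\overline G_j$, or meets it only once and transversally at a smooth point, then $k\le3$. So the exceptional planes with $k\ge5$ form a family of dimension at most $2$.

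Each conic in question is the unique conic through a subscheme of length $5$ of $\zeta=R\cap\Lambda$. These subschemes form a family of dimension at most one. Indeed, a local planar algebra of length at most $6$ has socle of dimension at most $2$, unless it is $\OO_\Lambda/\mathfrak m^3$. That case does not occur at a smooth point of $R$. It does not occur at a node either, by the description of the quadratic parts above. So exceptional planes contribute a family of conics of dimension at most $3$.

If $\Lambda$ is not exceptional, then $X_b\cap\Lambda$ is smooth at the nodes it contains. By Lemma \ref{lem:lines}(iv) and (v), $\zeta$ is curvilinear of length $k$. So $\Lambda$ carries finitely many of our conics, and only one if $k=5$. The planes lying in $\Pi$ or in the other $3$-spaces of Lemma \ref{lem:generic}(ii) thus contribute dimension at most $3$.

The only remaining possibility is the closure of the family consisting of the unique conic in $\Lambda_w$, for $w$ general in $\PP(K)\simeq\PP^4$. This must be the family of Theorem \ref{thm:RS}, which proves Claim 3.

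Since $b$ is general, a component of $\WW\cap\KK^\circ$ through $\Gamma$ dominates $B$. Its general member has rank $2$ by semicontinuity. So $\Gamma\in\UU_b$.
\end{proof}

Let $\mathcal Q\subset\KK\times_B\XX$ be the universal conic. The sum of $\mathcal Q$ and the residual line is the restriction of a class on $\KK\times\PP^5$. Hence, on a very general fiber,
\begin{equation}\label{eq:conic}
\kappa:=(\mathrm{id}\times\pi)_*\mathcal Q=-\rho^*\gamma\in\CH^3(\KK_b\times X_b).
\end{equation}

\begin{lemma}\label{lem:BV}
Let $b$ be a good point in a suitable dense open subset of $B$. Let $V\to\UU_b$ be a non-dominant morphism from a smooth projective variety. Then the pull-back of $\kappa_1\cdot\kappa_2$ to $V\times X_b^2$ is zero.
\end{lemma}

\begin{proof}
Let $\widetilde U$ be a resolution of $\UU_b$ and let $\widetilde U\to S'$ be the map to its minimal model, a K3 surface. Since $\pi$ kills $\CH^2(X_b)$, the blow-up formula shows that $\kappa|_{\widetilde U\times X_b}$ is the pull-back of a class $\kappa'$ on $S'\times X_b$.

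As a correspondence, $\kappa'$ kills $[S']$, because $\pi$ kills $\CH^1(X_b)$. It also kills $o=c_2(S')/24$. Indeed, resolutions and minimal models exist over the function field of $B$, so $\kappa'_*o$ is the restriction of an invariant class on $\XX$, and Lemma \ref{lem:easy} applies.

By \cite{BV}, the small diagonal of $S'^3$ equals
\[
\Delta_{12}o_3+\Delta_{13}o_2+\Delta_{23}o_1-o_1o_2-o_1o_3-o_2o_3 .
\]
Apply $\kappa'$ to the last two factors. This gives $\kappa'_1\cdot\kappa'_2=o\times(\kappa'\otimes\kappa')_*\Delta_{S'}$ on $S'\times X_b^2$.

After a generically finite cover, the map $V\to\UU_b$ lifts to $\widetilde U$ and factors through a smooth curve or a point. The pull-back of $o$ to $V$ is then zero.
\end{proof}

\subsection{The cube}

\begin{proposition}\label{prop:cube}
Every class on $\XX^3$ is negligible.
\end{proposition}

\begin{proof}
Define closed subsets $Y_1\subset\dots\subset Y_5\subset\XX^3$ by successively adding the triples for which:
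\begin{enumerate}
\item a point lies on $R$, or two points coincide;
\item the three points lie on a line in $X$;
\item two of the points lie on a line of $\overline\Sigma$;
\item the three points lie on a conic of $\WW$;
\item the three points are dependent.
\end{enumerate}
The complement of $Y_5$ is open in a vector bundle over an open subset of $T\times(\PP^5)^3$. By Lemmas \ref{lem:bundle} and \ref{lem:easy}, it suffices to show inductively that the classes supported on each $Y_i$ are negligible.

\emph{The locus $Y_1$.} By Lemma \ref{lem:easy} and Corollary \ref{cor:square}, only the class of the small diagonal needs attention. It is killed by $\pi^{\otimes3}$ because of $(\dagger)$.

\emph{The locus $Y_2$.} The new classes come from a $(\PP^1)^3$-bundle over $\FF$. They are sums of classes $T_3(z)$ and classes divisible by some $h_i$. Apply Corollary \ref{cor:square}.

\emph{The locus $Y_3$.} Say the first two points lie on the line. Up to classes divisible by $h_1$ or $h_2$, the new classes come from cycles on the space $\overline\Sigma\times_B\XX$ of triples $(b,\ell,z_3)$. The part where $\ell$ is a ruling or $z_3\in R\cup\ell$ contributes only to $Y_2$.

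By Lemma \ref{lem:lines}(ii), the remaining part is open in a vector bundle over an open subset of $\{(\tau,\ell):\rk\ell=1\}\times\PP^5$. Its Chow groups are spanned by the products of powers of $h_3$ with classes pulled back from $\overline\Sigma$. The corresponding classes on $\XX^3$ are negligible by Lemma \ref{lem:easy}.

\emph{The locus $Y_4$.} The new classes come from the fiber cube of $\mathcal Q$ over $\WW$. Over the smooth conics, its Chow groups are spanned by pull-backs of classes $z\in\CH_*(\WW)$ times monomials in the $h_i$. By \eqref{eq:conic}, the pull-back of $z$ contributes $-\pi^{\otimes3}T_3(\rho_*z)$, so it is negligible by Corollary \ref{cor:square}. Double lines contribute only to $Y_2$.

For reducible conics, pass to the double cover which orders the two lines. Up to multiples of the $h_i$, the remaining classes have the following form. Let $V$ be a smooth variety, projective over $B$, parameterizing conics $\Gamma=\ell+\ell'$ of $\WW$ with generically distinct lines. For $\ell_1,\ell_2,\ell_3\in\{\ell,\ell'\}$, let $\langle\ell_1,\ell_2,\ell_3\rangle$ be the push-forward to $\XX^3$ of the family $\ell_1\times\ell_2\times\ell_3$ over $V$. We may assume that $V$ dominates $B$, and by Lemma \ref{lem:lines}(iii) that $\rk\ell\le1$ on $V$.

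All these classes are supported on $Y_3$, except for $\langle\ell,\ell',\ell'\rangle$ and its permutations when generically $\rk\ell=1$ and $\rk\ell'=2$. By multilinearity,
\[
\langle\ell,\ell',\ell'\rangle\equiv\langle\ell,\Gamma,\Gamma\rangle\quad\text{modulo classes supported on }Y_3 .
\]
At $b$, the class $\pi^{\otimes3}\langle\ell,\Gamma,\Gamma\rangle$ is the push-forward from $V_b\times X_b^3$ of $\gamma_1\kappa_2\kappa_3$, where $\gamma$ is pulled back by the map $V_b\to F$ given by $\ell$.

If the general plane contains a ruling, that ruling is the residual line of $\Gamma$. Then \eqref{eq:conic} and Lemma \ref{lem:easy} show that the class is negligible. Otherwise $V_b$ maps to $\UU_b$ by Lemma \ref{lem:reducible}. This map is not dominant, since the general conic of $\UU_b$ is smooth. Lemma \ref{lem:BV} gives $\kappa_2\kappa_3=0$.

\emph{The locus $Y_5$.} Put $N=Y_5\setminus Y_4$. Its triples are of type (c) in Lemma \ref{lem:triples}. Let $\Omega$ be the space of pairs $(\tau,\Lambda)$ with $R\cap\Lambda$ finite of length $6$. Over $\Omega$ the spaces $L|_\Lambda$ form a vector bundle of rank $4$.

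In type (c), the point $z_3$ is the residual base point of the pencil of cubics through $(R\cap\Lambda)\cup z_1\cup z_2$. It is thus a regular function of $(\tau,\Lambda,z_1,z_2)$. So $N$ is open in a vector bundle of rank $11$ over an open subset of a $\PP^2\times\PP^2$-bundle over $\Omega$. Up to multiples of $h_1$ and $h_2$, the Chow groups of $N$ are spanned by the preimages $N_V$ of the closed irreducible subsets $V\subset\Omega$. When non-empty, $N_V$ is irreducible of dimension $\dim V+15$.

Blow up the closure of $V$ in $T\times\operatorname{Gr}(3,6)$, away from $V$, so that $L|_\Lambda$ extends to a rank $4$ quotient bundle $\overline L$ of $L$. Call the result $\overline V$. Restriction of cubics to $\Lambda$ still factors through $\overline L$. Since $X_b$ contains no plane, $\varphi$ gives a nowhere vanishing section of $\overline L$ on $\overline V\times_TB$.

The variety $\overline V\times_T\XX^3$ has dimension $\dim V+25$. On it, the conditions $z_1,z_2,z_3\in\Lambda$ define the zero scheme of a section of a bundle of rank $9$. On that zero scheme, consider the vanishing of the determinant of the evaluation map
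\[
\overline L/\langle\varphi\rangle\longrightarrow\bigoplus_{i=1}^3\OO(3)_{z_i}.
\]
The localized Chern classes of these two sections give a class of dimension $\dim V+15$.

The image of this class in $\XX^3$ is supported on $Y_5$. Over $N$ the common zero set is $N_V$, which has the expected dimension. So the image restricts on $N$ to a positive multiple of $[N_V]$. On the other hand, the Chern classes involved are polynomials in the $h_i$ with coefficients from $\overline V\times_TB$. The image in $\CH^*(\XX^3)$ is therefore a polynomial in the $h_i$, and it is negligible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:26} and \ref{thm:K3}]
Let $X\in\mathcal C_{26}$ be very general, and let $z\in\CH^*(X^n)$, with $n\le3$, be generically defined over $\mathcal C_{26}$. It is the restriction of an invariant class on $\XX^n$ at a good point, which can be chosen in any given dense open subset of $B$. By Lemma \ref{lem:easy} and Propositions \ref{prop:square} and \ref{prop:cube}, $\pi^{\otimes n}z$ is zero or a multiple of $\pi$. In particular, $\pi^{\otimes n}z=0$ if $z$ is homologically trivial.

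By Theorem \ref{thm:known}(iii), the same vanishing holds for the first three tensor powers of the transcendental motive of $S$.

Generically defined correspondences split the motive of $X^n$, and that of $S^n$, into Tate twists of the tensor powers of order at most $n$ of the transcendental motive. Every component of a generically defined, homologically trivial class therefore vanishes.
\end{proof}

\section{Franchetta for $\mathcal C_d$ with $d\le44$}\label{sec:44}

For a surface $R$ other than a scroll, we have no specialization argument to control the classes of curves on $R$. We use cohomology instead. This needs only a weak condition on the cubics through $R$.

\begin{theorem}\label{thm:criterion}
Suppose that a very general $X\in\mathcal C_d$ contains a surface $R$, with class not proportional to $h^2$, such that the base locus of $|\II_R(3)|$ has dimension $2$. Then the universal cubic over $\mathcal C_d$ has the Franchetta property.
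\end{theorem}

We use the following facts from \cite{BMM} and \cite[Section 6]{BL}. Let $Y$ be a smooth congruence quotient of the period domain of signature $(2,19)$, and let $\mathbb V$ be the standard local system. Then
\[
H^1(Y,\QQ)=H^3(Y,\QQ)=H^1(Y,\mathbb V)=0.
\]
Moreover, $H^2(Y,\QQ)$, $H^4(Y,\QQ)$ and $H^2(Y,\mathbb V)$ are spanned by classes supported on divisors of $Y$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Only cycles of codimension $3$ need attention. Let $U$ be a small dense open subset of the moduli space of marked cubics of discriminant $d$. Let $\XX_U$ and $\FF_U$ be the universal cubic and Fano variety. Let $z\in\CH^3(\XX_U)$ be fiberwise homologically trivial, and put $w=p_*q^*z\in\CH^2(\FF_U)$.

We first extend $w$, following \cite{Lu2}. A finite cover of $U$ is open in a quotient $Y$ as above. The fibers of $\FF_U\to U$ have no odd cohomology, and their second cohomology forms the local system $\mathbb V\oplus\QQ^2$. The lowest weight part of the cohomology of an open subset of $Y$ comes from $Y$. So, after shrinking $U$, the Leray spectral sequence and the facts above give
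\[
[w]=0\in H^4(\FF_U,\QQ),\qquad W_3H^3(\FF_U,\QQ)=0 .
\]

Let $\overline\FF$ be a smooth projective compactification with simple normal crossing boundary. By the Lefschetz $(1,1)$ theorem on the boundary components, $w$ has a homologically trivial extension $\overline w$ \cite[Lemma 2.1]{Lu2}. Since $W_3H^3(\FF_U,\QQ)=0$, the Picard varieties of the boundary components map onto the intermediate Jacobian $J^3(\overline\FF)$. So we can also make $\overline w$ Abel--Jacobi trivial.

Now fix a very general $X$ and the surface $R\subset X$. Let $Z$ be the base locus of $|\II_R(3)|$. The class of $R$ marks every smooth cubic through $R$. So an open neighborhood $B'\subset H^0(\II_R(3))$ of the equation of $X$ maps to $U$. Let $\XX'$ and $\FF'$ be the families over $B'$. Choose a smooth projective compactification $\overline\FF{}'$ of $\FF'$ mapping to $\overline\FF$, and write $\overline w$ also for the pull-back.

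Push the relative correspondence $\lambda^2\cdot P$ forward from $\FF'\times_{B'}\XX'$ to a class $\Psi$ on $\overline\FF{}'\times\XX'$. The complement of $Z\times B'$ in $\XX'$ is open in a vector bundle over $\PP^5\setminus Z$. Let $\widetilde Z$ be the disjoint union of resolutions of the components of $Z$, and let $j\colon\widetilde Z\times B'\to\XX'$ be the natural map. Lemma \ref{lem:bundle} gives
\[
\Psi=\sum_i\psi_i\times h^i+(\mathrm{id}\times j)_*(\Phi\times B'),\qquad\psi_i\in\CH^*(\overline\FF{}'),\quad\Phi\in\CH^*(\overline\FF{}'\times\widetilde Z).
\]

Apply $\Psi$ to $\overline w$. The first sum gives zero, because $\overline w$ is homologically trivial. The class $\Phi_*\overline w$ is a $1$-cycle on $\widetilde Z$ which is homologically and Abel--Jacobi trivial. It vanishes, because $\dim\widetilde Z\le2$. Restricting to the fiber $X$, we obtain
\[
q_*p^*\bigl(\lambda^2\cdot p_*q^*(z|_X)\bigr)=0 .
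\]

The correspondence $q_*p^*\circ\lambda^2\circ p_*q^*$ is generically defined over the space of all cubics. It acts invertibly on $H^4(X)_{\rm prim}$, by \cite{BD} and the hard Lefschetz theorem. By $(\dagger)$, it is a non-zero multiple of $\Delta_X$ plus a polynomial in $h_1,h_2$. Hence $z|_X=0$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $R$ be an irreducible non-degenerate surface in a smooth cubic fourfold $X$. If $h^0(\II_R(3))\ge3$ and $h^0(\II_R(3))\ne7$, then the base locus of $|\II_R(3)|$ has dimension $2$.
\end{lemma}

\begin{proof}
Otherwise the restriction of the system to $X$ has a non-zero fixed divisor. It is cut out by a form $G$ of degree $e\le3$. If $e=3$, then $h^0(\II_R(3))=2$.

If $e=2$, the restricted cubics are products of $G$ with linear forms. As $R$ is non-degenerate, $G$ vanishes on $R$, and $h^0(\II_R(3))=7$.

If $e=1$, the restricted cubics have the form $GQ$, where $Q$ is a quadric through $R$. Then $mQ$ belongs to the system for every linear form $m$, so $G$ divides $Q$. This puts $R$ in a hyperplane.
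\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:44}]
The cases $d=8,14,20,26,38$ are \cite[Theorem 1.7]{FL}. The case $d=42$ follows from O'Grady's conjecture in genus $22$ \cite[Corollary 1.3]{Lu2} and \cite[Theorem 3.4, Remark 3.5]{FL}.

For $d=12$, the general cubic contains a cubic scroll \cite{Hassett}. The scroll is cut out by cubics, so Theorem \ref{thm:criterion} applies.

For the other values, Nuer \cite[Section 3]{Nuer} shows that the general member of $\mathcal C_d$ is labelled by a smooth non-degenerate surface $R$ with the following invariants.
\[
\begin{array}{c|cccccc}
d&18&24&30&32&36&44\\\hline
R&\mathrm{Bl}_{12}\PP^2&\mathrm{Bl}_{11}\PP^2&\mathrm{Bl}_{10}\PP^2&\mathrm{Bl}_{11}\PP^2&\mathrm{Bl}_{12}\PP^2&\text{Enriques}\\
\deg R&9&9&9&10&12&10\\
h^0(\II_R(3))&13&13&13&10&4&10
\end{array}
\]
In each case Lemma \ref{lem:base} and Theorem \ref{thm:criterion} apply.
\end{proof}

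\end{document}
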